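\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\A}{\mathbb A}
\newcommand{\Y}{\mathbb Y}

\title{A Short Proof That Limit Behavior Is Self-Justified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the limit-set theorem of Esponda and Pouzo: when
Bayesian players with possibly misspecified models learn from selected samples
and asymptotically best respond, the limit set of play is almost surely
self-justified. The original proof goes through a uniform strong law of large
numbers for selected samples. We replace that law with one inequality for the
posterior odds of two balls of models, obtained from a product whose expectation
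is at most one. The proof is self-contained and covers the theorem in its full
generality.
\end{abstract}

\section{Introduction}

Players who learn with a wrong model may never settle on an action. Their
behavior is still constrained in the long run, because the actions they keep
taking produce the evidence on which they keep acting. \citet[henceforth
EP]{EP} express this constraint through \emph{self-justified} sets, in which each
action is a best response to beliefs fitted to some distribution of play on the
set. Their main result (Theorem~2) is that the limit set of play is almost surely
self-justified. It allows compact action spaces, unbounded likelihood ratios, and
samples that differ across players and drop and recover observations over time.

The difficulty in this result is statistical. One must show that limiting beliefs
are carried by the models that best fit the limiting sample. EP first prove that
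the sample log-likelihood ratio approaches its conditional mean uniformly over
all models. This takes an exponential-moment estimate, a two-sided tail bound,
an oscillation bound that is uniform over actions, and a finite cover of the
parameter space. They then estimate the numerator and the denominator in Bayes'
rule, using continuity of the Kullback--Leibler (KL) criterion and separation
from its minimizers.

We prove the theorem without any of these estimates. To discard a model, it is
enough to compare it with a single model that fits better. Put a ball around
each. One observation multiplies the posterior odds of the first ball against
the second by at most the ratio $R$ of the largest likelihood in the first to the
smallest likelihood in the second. After a normalization that depends only on the
action, $R^{1/n}$ has conditional mean at most one, and so the product of these
factors over the date-$t$ sample is eventually below $t^2$. This bounds the log
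odds by a multiple of $\log t$ plus the sample size times a drift. If the balls
are small and $n$ is large, the drift is close to the difference in KL
divergences, which is negative.

The ingredients have a long history. Concentration on KL minimizers is due to
\citet{Berk}, and was extended to endogenous data by \citet{EP16} and by
\citet{EPY}, whose uniform law is the model for EP's. Likelihood envelopes over
small balls come from \citet{Wald}, and the use of a small power from
\citet{Chernoff}. \citet[Lemma~6.3]{KV} relate small powers of a likelihood ratio
to differences in KL divergence under misspecification. We also keep two ideas
from EP: conditioning period by period on the sampling decisions, and passing to
a subsequence to turn a statement about beliefs into one about behavior.

The closest arguments to ours are those of \citet{RSM}, \citet{SR}, and
\citet{FII}. The first two papers use a small power to bound the numerator of the
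posterior on a neighborhood. They assume independent data and a fixed best
model, and treat the denominator separately by a strong law. \citet{FII} show
that powers of posterior ratios are supermartingales under a dominance condition
on a Markov belief process. In EP's environment the best model is random and
varies with the subsequence, and beliefs need not be updated recursively. Our
contribution is to put numerator and denominator into one ratio and to normalize
it action by action. The resulting inequality needs no dominance condition, so
the two balls can be chosen after the path has been realized.

Sections~\ref{sec:concept} and~\ref{sec:learning} contain the model and the
proof, with two routine facts deferred to the Appendix. Section~\ref{sec:example}
shows by example that the $\log t$ term cannot be avoided, and
Section~\ref{sec:ext} records some by-products.

\section{Solution Concept}\label{sec:concept}

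The definitions and assumptions in this section and the next are those of EP.
We write $\Delta S$ for the Borel probability measures whose support lies in $S$,
and $\Rightarrow$ for weak convergence.

\subsection{Primitives}

Each player $i$ in a finite set $I$ chooses an action in $\A^i$, and
$\A=\prod_i\A^i$. At a profile $a\in\A$, she observes a consequence $y\in\Y^i$
drawn from $Q^i(\cdot\mid a)$ and receives the measurable payoff $\pi^i(a^i,y)$.
She believes that the consequence is governed by one of the kernels
$Q^i_\theta$, $\theta\in\Theta^i$.

\begin{assumption}\label{ass}
For every player $i$:
\begin{enumerate}[label=(\roman*)]
\item $\A^i$ and $\Theta^i$ are nonempty compact Euclidean sets, and $\Y^i$ is a
Borel Euclidean set.
\item $Q^i(\cdot\mid a)$ and $Q^i_\theta(\cdot\mid a)$ have densities
$q^i(\cdot\mid a)$ and $q^i_\theta(\cdot\mid a)$ with respect to a Borel measure
$\nu^i$. For $\nu^i$-a.e.\ $y$, the functions $q^i(y\mid a)$,
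$q^i_\theta(y\mid a)$, and $\pi^i(a^i,y)$ are continuous in $(\theta,a)$.
\item For some measurable $M^i\geq1$ and $r^i\geq0$ with
$\int M^ir^i\,d\nu^i<\infty$, for all $(\theta,a)$ and $\nu^i$-a.e.\ $y$,
\[
q^i(y\mid a)/M^i(y)\leq q^i_\theta(y\mid a)\leq M^i(y)\,q^i(y\mid a),
\qquad q^i(y\mid a)\leq r^i(y).
\]
\item For some measurable $h^i_\pi$ with $\int h^i_\pi M^ir^i\,d\nu^i<\infty$, we
have $|\pi^i(a^i,y)|\leq h^i_\pi(y)$ for all $(a^i,y)$.
\end{enumerate}
\end{assumption}

After deleting a null set from $\Y^i$, we may and do assume that (ii) and (iii)
hold at every $y$ (see the Appendix).

\subsection{Optimality and best-fitting models}

With belief $\mu\in\Delta\Theta^i$ and forecast $\beta\in\Delta\A^{-i}$, player
$i$ values the action $x\in\A^i$ at
\[
V^i(x,\mu,\beta):=\iiint \pi^i(x,y)\,Q^i_\theta(dy\mid x,a^{-i})\,
\beta(da^{-i})\,\mu(d\theta).
\]
Let $F^i(\mu,\beta)$ be the set of maximizers of $V^i(\cdot,\mu,\beta)$. The KL
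divergence and the best-fitting models at $\sigma\in\Delta\A$ are
\[
K^i(\theta,a):=\int\log\frac{q^i(y\mid a)}{q^i_\theta(y\mid a)}\,Q^i(dy\mid a),
\qquad
\Theta^{m,i}(\sigma):=\operatorname*{arg\,min}_{\theta\in\Theta^i}
\int K^i(\theta,a)\,\sigma(da).
\]
Assumption~\ref{ass}(iii) gives $|K^i|\leq\int M^ir^i\,d\nu^i<\infty$.

\subsection{Self-justification and rationalizability}

For $S\subseteq\A$, let $\Gamma(S)$ consist of the profiles $a$ such that, for
each $i$, there are $\sigma^i\in\Delta S$ and
$\mu^i\in\Delta\Theta^{m,i}(\sigma^i)$ with
$a^i\in F^i(\mu^i,(\sigma^i)^{-i})$. Here $(\sigma^i)^{-i}$ is the marginal of
$\sigma^i$ on $\A^{-i}$.

\begin{definition}
A nonempty compact set $S$ with $S\subseteq\Gamma(S)$ is \emph{self-justified}.
The members of self-justified sets are \emph{Berk--Nash rationalizable}.
\end{definition}

\section{Learning Foundations}\label{sec:learning}

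\subsection{The learning environment}

In each period $\tau=1,2,\ldots$, three objects are drawn in turn. The first is
the profile $a_\tau$. The second is the array
$W_\tau=(W^i_{\tau,t})_{i\in I,\,t>\tau}$, where $W^i_{\tau,t}\in\{0,1\}$ equals
one if player $i$ will use observation $\tau$ at date $t$. Both come from
arbitrary measurable kernels, given everything drawn before them. The third is
the vector of consequences $y_\tau$, which may be correlated across players.
Writing $h_{\tau-1}$ for all draws before period $\tau$, we have
\begin{equation}\label{eq:timing}
\mathbf P(y^i_\tau\in\cdot\mid h_{\tau-1},a_\tau,W_\tau)=Q^i(\cdot\mid a_\tau).
\end{equation}

At date $t$, player $i$ has the sample $H^i_t:=\{\tau<t:W^i_{\tau,t}=1\}$, of size
$N^i_t$. If $N^i_t>0$, its empirical distribution is
$\hat\sigma^i_t:=\sum_{\tau\in H^i_t}\delta_{a_\tau}/N^i_t$. Her belief is
obtained from a full-support prior $\mu^i_0$ by Bayes' rule:
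\[
\mu^i_t(d\theta)\ \propto\
\prod_{\tau\in H^i_t}q^i_\theta(y^i_\tau\mid a_\tau)\ \mu^i_0(d\theta).
\]
Such a process is \emph{admissible} if $N^i_t/\log t\to\infty$ almost surely for
every $i$.

\begin{lemma}[Asymptotic beliefs]\label{lem:beliefs}
For an admissible process, the following holds almost surely for every player $i$
and every subsequence along which $\hat\sigma^i_{t_k}$ has a limit $\sigma$. Each
$\theta\notin\Theta^{m,i}(\sigma)$ has a neighborhood $B$ such that, for some
$\rho>0$ and all large $k$,
\[
\mu^i_{t_k}(B)\leq\exp\{-\rho N^i_{t_k}\}.
\]
Hence, if $\mu^i_{t_k}\Rightarrow\mu$, then $\mu\in\Delta\Theta^{m,i}(\sigma)$.
\end{lemma}

\begin{proof}
Fix one of the finitely many players and drop the superscript. Let $\mathcal C$
be the countable family of closed balls of $\Theta$ with positive rational radii
and centers in a countable dense subset of $\Theta$. These balls are compact and
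have positive prior probability, and every model has arbitrarily small
neighborhoods among them. For $B,C\in\mathcal C$ and an integer $n\geq2$, define
\[
R(a,y):=\frac{\max_{\theta\in B}q_\theta(y\mid a)}
{\min_{\theta\in C}q_\theta(y\mid a)},
\qquad
\phi(a):=\int n\bigl(R(a,y)^{1/n}-1\bigr)\,q(y\mid a)\,\nu(dy),
\]
with $R:=1$ where $q=0$. By Assumption~\ref{ass}(iii), $M^{-2}\leq R\leq M^2$.
Since $(R^s-1)/s$ decreases to $\log R$ as $s\downarrow0$,
\begin{equation}\label{eq:dom}
-2M\leq\log R\leq n(R^{1/n}-1)\leq2(R^{1/2}-1)\leq2M.
\end{equation}
The integrand defining $\phi$ is continuous in $a$. Where $q(y\mid a)>0$, this is
because maxima and minima over a fixed compact set preserve continuity. Where
$q(y\mid a)=0$, it is because the integrand is at most $2Mq$ in absolute value.
As $2Mq\leq2Mr$, dominated convergence shows that $\phi$ is continuous.

\medskip\noindent
\emph{Step 1: Bound the posterior.} Let
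\[
X_\tau:=R(a_\tau,y_\tau)^{1/n}\,e^{-\phi(a_\tau)/n},
\qquad
Z_t:=\prod_{\tau\in H_t}X_\tau .
\]
By \eqref{eq:timing} and the inequality $1+u\leq e^u$,
\[
\mathbf E[X_\tau\mid h_{\tau-1},a_\tau,W_\tau]
=\bigl(1+\phi(a_\tau)/n\bigr)e^{-\phi(a_\tau)/n}\leq1 .
\]
The conditioning variables determine whether $\tau\in H_t$, as well as all
earlier factors of $Z_t$. Integrating out periods $t-1,\ldots,1$ in turn
therefore gives $\mathbf E Z_t\leq1$. Thus $\sum_tZ_t/t^2$ has finite
expectation, and almost surely $Z_t\leq t^2$ for all large $t$.

Almost surely, $q(y_\tau\mid a_\tau)>0$ for all $\tau$. In Bayes' formula for
$\mu_t(B)$, restrict the integral in the denominator to $C$, and replace each
likelihood by its maximum on $B$ in the numerator and its minimum on $C$ in the
denominator. For all large $t$, this yields
\begin{equation}\label{eq:key}
\mu_0(C)\,\mu_t(B)\leq\prod_{\tau\in H_t}R(a_\tau,y_\tau)
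=Z_t^{\,n}\,e^{N_t\int\phi\,d\hat\sigma_t}
\leq t^{2n}\,e^{N_t\int\phi\,d\hat\sigma_t}.
\end{equation}
There are countably many triples $(B,C,n)$. Hence, on one event of probability
one, $N_t/\log t\to\infty$ and each triple satisfies \eqref{eq:key} from some
date on. Fix a realization in this event.

\medskip\noindent
\emph{Step 2: Choose the balls.} Suppose that $\hat\sigma_{t_k}\Rightarrow\sigma$
and $\theta\notin\Theta^m(\sigma)$, so that some $\theta'$ has
$\int K(\theta',a)\,\sigma(da)<\int K(\theta,a)\,\sigma(da)$. Take neighborhoods
$B_n,C_n\in\mathcal C$ of $\theta$ and $\theta'$, respectively, with diameters
tending to zero. Let $R_n$ and $\phi_n$ correspond to $(B_n,C_n,n)$. Wherever
$q>0$, we have $R_n\to q_\theta/q_{\theta'}\in(0,\infty)$, and therefore
$n(R_n^{1/n}-1)\to\log(q_\theta/q_{\theta'})$. By \eqref{eq:dom} and dominated
convergence under the measure $Q(dy\mid a)\,\sigma(da)$,
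\[
\int\phi_n\,d\sigma\longrightarrow
\int\bigl[K(\theta',a)-K(\theta,a)\bigr]\,\sigma(da)<0 .
\]
Fix $n$ with $\int\phi_n\,d\sigma<0$. Since $\phi_n$ is continuous and
$\log t/N_t\to0$, inequality \eqref{eq:key} gives
\[
\limsup_{k\to\infty}\frac{\log\mu_{t_k}(B_n)}{N_{t_k}}
\leq\int\phi_n\,d\sigma<0,
\]
which is the first claim. If also $\mu_{t_k}\Rightarrow\mu$, the portmanteau
theorem implies that $\mu$ vanishes on the interior of $B_n$. So no
$\theta\notin\Theta^m(\sigma)$ lies in the support of $\mu$.
\end{proof}

The order of the steps is what keeps the proof short. Step~1 contains all of the
probability, and it makes no reference to which models fit well. Step~2 is
deterministic, so it can select the balls as a function of the realized limit
$\sigma$. Neither step requires the KL criterion to be continuous or its
minimum to be attained.

\subsection{Behavioral restrictions}

Player $i$'s date-$t$ forecast $\tilde\sigma^{-i}_t\in\Delta\A^{-i}$ is a
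measurable function of $h_{t-1}$. Forecasts are \emph{consistent} if, almost
surely, for every $i$ and every subsequence,
$\hat\sigma^i_{t_k}\Rightarrow\sigma^i$ implies
$\tilde\sigma^{-i}_{t_k}\Rightarrow(\sigma^i)^{-i}$. Play is \emph{asymptotically
myopic}, in the sense of \citet{FK}, if there are constants
$\varepsilon_t\downarrow0$ such that, almost surely,
\begin{equation}\label{eq:myopia}
V^i(a^i_t,\mu^i_t,\tilde\sigma^{-i}_t)\geq
V^i(x,\mu^i_t,\tilde\sigma^{-i}_t)-\varepsilon_t
\qquad\text{for all $t$, $i$, and $x\in\A^i$.}
\end{equation}

\subsection{Limit behavior}

Let $L$ be the set of subsequential limits of the realized path $(a_t)_t$.

\begin{theorem}[EP, Theorem 2]\label{thm}
Under Assumption~\ref{ass}, if an admissible process has consistent forecasts and
asymptotically myopic play, then $L$ is almost surely self-justified. In
particular, all profiles in $L$ are Berk--Nash rationalizable.
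\end{theorem}

\begin{proof}
Take a realization at which the conclusion of Lemma~\ref{lem:beliefs}, forecast
consistency, and \eqref{eq:myopia} hold, and $N^i_t\to\infty$ for all $i$. Let
$L_T$ be the closure of $\{a_t:t\geq T\}$. These sets are nonempty, compact, and
decreasing, so $L=\bigcap_TL_T$ is nonempty and compact.

Given $a\in L$, use compactness to choose a subsequence along which
$a_{t_k}\to a$ and, for every $i$, $\hat\sigma^i_{t_k}\Rightarrow\sigma^i$ and
$\mu^i_{t_k}\Rightarrow\mu^i$. Because $\hat\sigma^i_t(L_T)\geq1-T/N^i_t$, the
portmanteau theorem gives $\sigma^i(L_T)=1$ for each $T$, and so
$\sigma^i\in\Delta L$. Lemma~\ref{lem:beliefs} gives
$\mu^i\in\Delta\Theta^{m,i}(\sigma^i)$. Finally,
$\tilde\sigma^{-i}_{t_k}\Rightarrow(\sigma^i)^{-i}$ and $V^i$ is continuous
(Lemma~\ref{lem:payoff} in the Appendix), so the limit of \eqref{eq:myopia} says
that $a^i\in F^i(\mu^i,(\sigma^i)^{-i})$. Hence $a\in\Gamma(L)$.
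\end{proof}

\section{Example}\label{sec:example}

The factor $t^{2n}$ in \eqref{eq:key} is the reason that samples must outgrow
$\log t$. This requirement cannot be relaxed to $N_t\geq c\log t$ for large $t$,
however large the constant $c>0$. The obstacle is the occurrence of runs of
logarithmic length, familiar from \citet{ER}.

Given $c$, choose $0<p<p'<1$ with $c\log(1/p)\leq1/2$. A single agent has
$\A=\Y=\{0,1\}$ and payoff $\pi(a,y)=a\,(y-(p+p')/2)$. The truth is
$Q(1\mid a)=p$. Her model is $Q_\theta(1\mid a)=\theta$, with a uniform prior on
$\Theta=\{p,p'\}$. The best-fitting model is always $p$, so the only
self-justified set is $\{0\}$.

Suppose that she best responds and recalls the latest
$N_t=\min\{t-1,\lceil c\log t\rceil\}$ observations. If $t\geq2$ and all of them
equal one, her posterior favors $p'$ and she plays $1$. At $t=k^2$, this event has
probability $p^{N_t}\geq p\,t^{-1/2}=p/k$. For large $k$, the samples at the
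dates $k^2$ are disjoint, so these events are independent. By the second
Borel--Cantelli lemma, infinitely many of them occur. Thus, almost surely,
$1\in L$ and $L$ is not self-justified.

\section{Extensions}\label{sec:ext}

\subsection{Exponential concentration}

Lemma~\ref{lem:beliefs} also yields the rate in Lemma~1 of EP. A closed set
$E\subseteq\Theta^i$ disjoint from $\Theta^{m,i}(\sigma)$ is covered by finitely
many, say $J$, of the neighborhoods in our lemma. With $\rho$ the smallest of
their rates, $\mu^i_{t_k}(E)\leq J\exp\{-\rho N^i_{t_k}\}$ for all large $k$.

\subsection{Common samples}

If all players use the same sample, the limits $\sigma^i$ in the proof of
Theorem~\ref{thm} coincide. Each $a\in L$ is then justified for all players by
one distribution on $L$, which is Theorem~3 of EP.

\subsection{Permanent sampling}

Suppose that $W^i_{\tau,t}$ does not depend on $t>\tau$, so that each observation
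is either kept forever or never used. Then $(Z_t)_t$ is a nonnegative
supermartingale, so it converges almost surely and $\sup_sZ_s<\infty$. We may
replace $t^{2n}$ in \eqref{eq:key} by $(\sup_sZ_s)^n$. In this case,
Lemma~\ref{lem:beliefs} and Theorem~\ref{thm} hold whenever $N^i_t\to\infty$
almost surely, at any rate.

\appendix
\section{Appendix}

\subsection{Preliminary results}

We use three textbook facts about probability measures on compact metric spaces
\citep[Sections~2 and~5]{Bill}. Every sequence has a weakly convergent
subsequence. If $P_k\Rightarrow P$, then $P(G)\leq\liminf_kP_k(G)$ for open $G$
and $P(F)\geq\limsup_kP_k(F)$ for closed $F$ (the portmanteau theorem). If also
$P'_k\Rightarrow P'$, then $P_k\otimes P'_k\Rightarrow P\otimes P'$.

\medskip\noindent
\emph{Null sets.} Outside one $\nu^i$-null Borel set, the continuity in
Assumption~\ref{ass}(ii) holds, and so do the inequalities in (iii) for a
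countable dense set of pairs $(\theta,a)$. By continuity, the inequalities then
hold there for all pairs. Deleting this null set changes no integral, and by
\eqref{eq:timing} it is almost surely never observed. The densities are then
measurable in $y$ and continuous in $(\theta,a)$, hence jointly measurable. So
is $R$, because its maximum and minimum can be computed as a supremum and an
infimum over countable dense sets.

\begin{lemma}\label{lem:payoff}
The function $V^i$ is jointly continuous.
\end{lemma}

\begin{proof}
Let $u(x,a^{-i},\theta):=\int\pi^i(x,y)\,q^i_\theta(y\mid x,a^{-i})\,\nu^i(dy)$.
The integrand is continuous in $(x,a^{-i},\theta)$ and dominated by
$h^i_\pi M^ir^i$, so $u$ is bounded and continuous. Now
$V^i(x,\mu,\beta)=\int u\,d(\delta_x\otimes\beta\otimes\mu)$, and the product
measure is weakly continuous in $(x,\beta,\mu)$.
\end{proof}

\begin{thebibliography}{99}

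\bibitem[Berk(1966)]{Berk}
Berk, R.~H. (1966). Limiting behavior of posterior distributions when the model
is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.

\bibitem[Billingsley(1999)]{Bill}
Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd ed.
Wiley.

\bibitem[Chernoff(1952)]{Chernoff}
Chernoff, H. (1952). A measure of asymptotic efficiency for tests of a hypothesis
based on the sum of observations. \emph{Annals of Mathematical Statistics} 23,
493--507.

\bibitem[Erd\H{o}s and R\'enyi(1970)]{ER}
Erd\H{o}s, P. and A. R\'enyi (1970). On a new law of large numbers.
\emph{Journal d'Analyse Math\'ematique} 23, 103--111.

\bibitem[Esponda and Pouzo(2016)]{EP16}
Esponda, I. and D. Pouzo (2016). Berk--Nash equilibrium: A framework for modeling
agents with misspecified models. \emph{Econometrica} 84, 1093--1130.

\bibitem[Esponda and Pouzo(2025)]{EP}
Esponda, I. and D. Pouzo (2025). Berk--Nash rationalizability. arXiv:2505.20708.
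Results are numbered as in the version with selected samples.

\bibitem[Esponda et~al.(2021)]{EPY}
Esponda, I., D. Pouzo, and Y. Yamamoto (2021). Asymptotic behavior of Bayesian
learners with misspecified models. \emph{Journal of Economic Theory} 195, 105260.

\bibitem[Frick et~al.(2023)]{FII}
Frick, M., R. Iijima, and Y. Ishii (2023). Belief convergence under misspecified
learning: A martingale approach. \emph{Review of Economic Studies} 90, 781--814.

\bibitem[Fudenberg and Kreps(1993)]{FK}
Fudenberg, D. and D.~M. Kreps (1993). Learning mixed equilibria. \emph{Games and
Economic Behavior} 5, 320--367.

\bibitem[Kleijn and van~der Vaart(2006)]{KV}
Kleijn, B.~J.~K. and A.~W. van der Vaart (2006). Misspecification in
infinite-dimensional Bayesian statistics. \emph{Annals of Statistics} 34,
837--877.

\bibitem[Ramamoorthi et~al.(2015)]{RSM}
Ramamoorthi, R.~V., K. Sriram, and R. Martin (2015). On posterior concentration
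in misspecified models. \emph{Bayesian Analysis} 10, 759--789.

\bibitem[Sriram and Ramamoorthi(2014)]{SR}
Sriram, K. and R.~V. Ramamoorthi (2014). Posterior consistency in misspecified
models for i.n.i.d response. arXiv:1408.6015.

\bibitem[Wald(1949)]{Wald}
Wald, A. (1949). Note on the consistency of the maximum likelihood estimate.
\emph{Annals of Mathematical Statistics} 20, 595--601.

\end{thebibliography}
\end{document}
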